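# Estimating Driving Forces up to Offset and Factor: Optimal Rates with Implicit Slow Feature Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow feature analysis (SFA) has been observed to return the driving force of a chaotic map up to an offset and a factor. Here an implicit variant of SFA is proved to do so for unknown polynomial and piecewise polynomial maps, even if the force enters nonlinearly. It needs one scalar time series, tolerates measurement noise of any size and unknown distribution, and extends to several forces. Under explicit nondegeneracy conditions it attains the minimax rate. With hidden states, a single force is recovered up to a Möbius transformation. The conditions are worked out for the tent map and the logistic map.

## 1 Introduction

Many nonstationary time series come from a fixed dynamical law with slowly drifting parameters, called driving forces. If nothing is known about the law, any invertible function of a force explains the data equally well. Wiskott (2003) nevertheless found in simulations that SFA recovers the force of a tent map and a logistic map up to an offset and a factor. He suggested that the simplicity of the fitted function is responsible, and left the conditions for success open.

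Later methods are reviewed by Owens and Fulcher (2024). The best performer in a recent comparison applies SFA to windowed statistics (Owens, Tamaki and Fulcher, 2026), and its support is empirical. An older approach, on which I build, fits a predictor to each segment of data and reduces the dimension of the fitted coefficients (Tokunaga et al., 1994). Güttler et al. (2001) reconstruct parameter spaces from segment statistics in a similar way.

The available theory has a different scope. In the idealized analysis of Sprekeler et al. (2014), SFA returns a monotonic and generally nonlinear function of a source. Affine recovery has been proved for Gaussian latent processes (Klindt et al., 2026), for parameters that enter linearly and are fitted without error (Blanke and Lelarge, 2024), and for noise-free polynomial decoders whose coefficient matrix has full column rank (Ahuja et al., 2023). Wieck-Sosa and Shalizi (2026) allow noisy dynamics but assume a known parametric model.

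Here I prove affine recovery with an optimal error bound when the law, the noise distribution and the force are all unknown. To my knowledge no such guarantee exists for any earlier method. The main theorem assumes neither mixing nor a smooth dependence of the attractor on the force, both of which can fail in the examples. Its core is a stable form of the fact that an algebraic family of laws has essentially one parametrization of lowest degree. This makes Wiskott's suggestion precise.

## 2 Implicit Slow Feature Analysis

### 2.1 Model

We observe $y_t=w_t+\eta_t$ for $t=1,\dots,n$. The signal $w_t$ is bounded and treated as fixed; if it is random, we condition on it. The $\eta_t$ are independent of the signal and i.i.d., with finite moments of all orders. The $K$ driving forces form a vector $\gamma_t\in B=[-1,1]^K$.

Let $x_t=(w_t,\dots,w_{t+m-1})$ be the embedding vector. List the monomials up to some degree in $X_1,\dots,X_m$ lexicographically, with $X_m$ most significant, as $\phi_1=1,\phi_2,\dots$. Each monomial then comes after its divisors. With $\phi=(\phi_1,\dots,\phi_M)^T$, the law is assumed to be

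$$\phi_{M+1}(x_t)=c(\gamma_t)^T\phi(x_t), \tag{1}$$

up to errors of the order of the change of the force over a few steps. The unknown coefficients $c=a/b$ have a polynomial numerator and denominator of degree at most $k$, with $b>0$ on $B$. The law is *polynomial* if $b=1$ and *rational* otherwise.

SFA seeks an explicit equation $g(x_t)=\gamma_t$, the special case in which only the constant coefficient depends on the force. Equation (1) is much more general. Any recurrence that switches among finitely many branches $X_m=f_i(X_1,\dots,X_{m-1},\gamma)$ with polynomial $f_i$ has the polynomial law $\prod_i(X_m-f_i)=0$, whatever the switching rule.

Let $p=(p_0,\dots,p_M)$ be the homogenization of $(b,a)$ to forms of degree $k$ in $v=(v_0,\dots,v_K)$, and identify $\gamma$ with $(1,\gamma)$. Two conditions on the law will be used.

- **(L1)** $p$ has no zero in $\mathbb C^{K+1}\setminus\{0\}$, and the induced map $\mathbb P^K\to\mathbb P^M$ is birational onto its image.
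- **(L2)** The maximal minors of the Jacobian $\partial p$ have no common factor.

For a single force, (L1) is essentially free. Its first part says that $a/b$ is reduced and has degree exactly $k$. By Lüroth's theorem every nonconstant $c$ factors as $c_0\circ\Gamma$, with $\Gamma$ a rational function and $c_0$ birational onto its image (Sendra et al., 2008). If the second part fails, the law therefore depends on $\gamma$ only through $\Gamma(\gamma)$, which takes the role of the force. For $K=1$, condition (L2) says that the curve has no cusps.

A value $\gamma\in B$ is *regular* if $\partial p(\gamma)$ has rank $K+1$ and no other point of $\mathbb{RP}^K$ has the same image. Under (L1), all values outside a proper algebraic subset are regular. Put $\operatorname{dist}(v,\gamma)=\min(1,|v-\gamma|)$, with value 1 for $v$ at infinity. For a compact set $V$ of regular values,

$$\operatorname{dist}(v,\gamma)\le C\,\|c(v)-c(\gamma)\|\qquad(\gamma\in V,\ p_0(v)\ne0). \tag{2}$$

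This follows from the rank condition for $v$ near $\gamma$ and from compactness of $\mathbb{RP}^K$ elsewhere. Throughout, $C$ denotes a constant that may change from line to line.

### 2.2 Algorithm

Let $x_t^-=(w_{t-m'},\dots,w_{t-1})$, and let $\psi$ contain all monomials of degree at most $d'$ in this past vector. Divide the series into $J$ blocks of length $L\ge2(m+m')$, taking $n=JL$ for simplicity. Let $\langle\cdot\rangle_j$ be the mean over those $t$ for which $x_t^-$ and $x_t$ lie in block $j$, and put

$$G_j=\langle\psi(x_t^-)\phi(x_t)^T\rangle_j,\qquad h_j=\langle\psi(x_t^-)\phi_{M+1}(x_t)\rangle_j .$$

Let $\hat G_j,\hat h_j$ be the same means computed from $y$ instead of $w$. Past values thus serve as instrumental variables, a standard device in system identification (Söderström and Stoica, 1983; Kuang and Lin, 2025).

Let $\mathcal C$ be the compact class of maps $c'=a'/b'$ of degree at most $k$, with coefficients bounded by $R$ and $b'\ge1$ on $B$. For a polynomial law take $b'=1$. The estimate $(\hat c,\hat u_1,\dots,\hat u_J)$ minimizes

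$$Q=\frac1J\sum_j\|\hat h_j-\hat G_j\,c'(u_j)\|^2\quad\text{over } c'\in\mathcal C,\ u_j\in B. \tag{3}$$

Slowness is imposed by holding the output $u_j$ constant within each block.

### 2.3 Main Result

Let $\bar\gamma_j$ be the force at the start of block $j$, and let $\omega_j$ be its largest deviation from this value within the block. By (1),

$$\Delta_j:=\|h_j-G_jc(\bar\gamma_j)\|\le C\omega_j .$$

Fix $\kappa>0$. Block $j$ is

- *excited* if $\|G_j\theta\|\ge\kappa\|\theta\|$ for all $\theta$;
- *sensitive* if $\|G_j(c(v)-c(\bar\gamma_j))\|\ge\kappa\operatorname{dist}(v,\bar\gamma_j)$ whenever $p_0(v)\neq0$.

An excited block determines all coefficients. A sensitive block only needs to determine the force once the law is known. Excitation is required for just part of the time:

- **(E)** There are $\alpha>0$ and a compact set $V$ of regular values such that the set $\mathcal E$ of excited blocks with $\bar\gamma_j\in V$ satisfies $\frac1J\sum_{j\in\mathcal E}P(\bar\gamma_j)^2\ge\alpha\|P\|^2$ for all polynomials $P$ of degree at most $k^{K+1}$.

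Here $\|P\|$ is the norm of the coefficient vector. For one force, (E) holds if excited blocks occur with positive frequency near each of $k^2+1$ distinct regular values. By (2), the blocks in $\mathcal E$ are also sensitive after decreasing $\kappa$.

**Theorem 1.** *Assume (L1) and (E), and let $R$ exceed a constant depending on the law and the noise distribution. Put*

$$\rho^2=\frac1L+\frac1J\sum_j\Delta_j^2,\qquad \mathrm{err}=\inf_\mu\frac1J\sum_{j\text{ sensitive}}\operatorname{dist}\big(\mu(\hat u_j),\bar\gamma_j\big)^2,$$

*where $\mu$ ranges over invertible affine maps for a polynomial law and over projective maps for a rational law. Then $\mathbb E\,\mathrm{err}\to0$ as $\rho\to0$. If (L2) also holds, then*

$$\mathbb E\,\mathrm{err}\le C\rho^2 .$$

*The constant depends on the law, the noise distribution, the bound on $w$, the monomials and $\kappa,\alpha,V,R$, but not otherwise on the orbit, the force, $n$ or $L$. For a polynomial law, $\operatorname{dist}$ may be replaced by the Euclidean distance.*

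If the force is a Hölder function of $t/n$ with exponent $\beta\le1$, then $L\asymp n^{2\beta/(2\beta+1)}$ gives

$$\mathbb E\,\mathrm{err}\le C\,n^{-2\beta/(2\beta+1)}. \tag{4}$$

Section 4 extends this to $\beta>1$ when all blocks are excited, and shows that the rate is optimal.

### 2.4 Derivation

The first step shows that noise moves the coefficients but leaves their parametrization intact. The triangular structure used here is familiar from polynomial errors-in-variables regression (Hausman et al., 1991).

**Lemma 1.** *There are invertible matrices $N,N'$ and a vector $\nu$, determined by the noise distribution, such that $\tilde c=N^{-T}(c+\nu)$ satisfies*

$$\mathbb E\hat G_j=N'G_jN^T,\qquad \mathbb E\hat h_j-(\mathbb E\hat G_j)\,\tilde c(v)=N'\big(h_j-G_jc(v)\big).$$

*The entries of $\hat G_j$ and $\hat h_j$ have variance at most $C/L$.*

*Proof.* Averaging a monomial over the noise gives that monomial plus a combination of its proper divisors. Hence $\mathbb E\phi(x+\eta)=N\phi(x)$ and $\mathbb E\psi(x^-+\eta^-)=N'\psi(x^-)$ with unit triangular matrices, and $\mathbb E\phi_{M+1}(x+\eta)=\phi_{M+1}(x)+\nu^T\phi(x)$. The two vectors contain disjoint noise samples, so expectations factor. This gives the formula for $\mathbb E\hat G_j$ and $\mathbb E\hat h_j=N'(h_j+G_j\nu)$. Terms at least $m+m'$ steps apart are independent, which bounds the variances. ∎

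Replacing $c$ by $\tilde c$ multiplies $p$ by an invertible matrix and keeps $p_0$. It therefore preserves (L1), (L2) and the regular values. The requirement on $R$ is that $\tilde c\in\mathcal C$.

The second step is algebraic. For $K=1$ it is the classical uniqueness of proper parametrizations. For polynomial maps it replaces the rank condition of Ahuja et al. (2023) by the weaker condition (L1).

**Lemma 2.** *Let $p$ satisfy (L1), and let $q$ be a vector of real forms of degree $k$. Suppose that $[p(\gamma)]$ lies in the projective image of $q$ for all $\gamma$ in a set on which no nonzero polynomial of degree at most $k^{K+1}$ vanishes. Then $q=\lambda\,p\circ\mu$ with $\lambda\ne0$ and $\mu\in GL_{K+1}(\mathbb R)$. If $p_0=q_0=v_0^k$, then $\mu$ is affine.*

*Proof.* Let $Z$ and $Z'$ be the closures of the complex images of $p$ and $q$. The variety $Z'$ is irreducible, has dimension at most $K$, and has degree at most $k^K$ by Bézout's inequality. A variety is the common zero set of polynomials whose degrees do not exceed its own (Heintz, 1983). For each such form $F$ of $Z'$, the polynomial $F\circ p$ has degree at most $k^{K+1}$ and vanishes on the given set, hence identically. Thus $Z\subset Z'$, and $\dim Z=K$ gives $Z=Z'$.

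Consequently $\mu=p^{-1}\circ q$ is a dominant real rational map of $\mathbb P^K$, given by coprime forms of some degree $\ell\ge1$. By (L1), $p\circ\mu$ vanishes only where $\mu$ does, so its components are coprime too. Hence $q=\lambda\,p\circ\mu$ for a form $\lambda$, and $k=\deg\lambda+k\ell$. So $\lambda$ is constant and $\mu$ is linear. It is invertible because it is dominant. In the last case $\lambda\mu_0^k=v_0^k$, so $\mu$ preserves the hyperplane at infinity. ∎

The third step makes this quantitative.

**Lemma 3.** *Assume (L1). Let $\pi$ be a measure of mass at most 1 on $B\times V$ with $\int P(\gamma)^2\,d\pi\ge\alpha\|P\|^2$ for all $P$ of degree at most $k^{K+1}$. Let $c'\in\mathcal C$ and $\epsilon^2=\int\|c'(u)-c(\gamma)\|^2\,d\pi(u,\gamma)$. Then some $\mu$ of the type allowed in Theorem 1 satisfies*

$$\sup_{u\in B}\|c'(u)-c(\mu(u))\|\le\Omega(\epsilon).$$

*Here $\Omega$ is bounded, nondecreasing, independent of $\pi$ and $c'$, and tends to 0 with $\epsilon$. Under (L2), $\Omega(\epsilon)\le C\epsilon$.*

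*Proof.* The identity map gives a uniform bound. It therefore suffices to show that every sequence $(c_i',\pi_i)$ with $\epsilon_i\to0$ has a subsequence along which the left side can be made $o(1)$, and $O(\epsilon_i)$ under (L2).

Let $q_i$ be the homogenization of $(b_i',a_i')$. Pass to a subsequence with $q_i\to q$ and $\pi_i\to\pi$ weakly. Then $c_i'\to c'$ uniformly on $B$, and $c'(u)=c(\gamma)$ on the support of $\pi$. The moment condition passes to the limit, so Lemma 2 gives $q=\lambda\,p\circ\mu$. This proves the first claim.

*Removing reparametrizations.* Now assume (L2). Let $\mathcal F$ be the space of vectors of real forms of degree $k$, and let $T=\{\partial p(v)Av\}\subset\mathcal F$, where $A$ runs over real square matrices. For a polynomial law, restrict to vectors with zeroth component 0 and matrices with zeroth row 0, and normalize $\mu_0=v_0$, $\lambda=1$.

The map $(A,\delta)\mapsto(p+\delta)\circ(I+A)$, with $\delta\in T^\perp$, is a submersion into $p+\mathcal F$ at $(0,0)$. Hence

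$$q_i=\lambda\,(p+\delta_i)\circ\mu_i,\qquad \mu_i\to\mu,\quad \delta_i\in T^\perp,\quad\delta_i\to0 .$$

Denominators stay away from zero on $B$, so $\sup_B\|c_i'-c\circ\mu_i\|\le C\|\delta_i\|$. It remains to show $\|\delta_i\|\le C\epsilon_i$.

*The remaining directions are visible.* Define the linear map

$$\Xi\delta=\delta\wedge\partial_0p\wedge\dots\wedge\partial_Kp .$$

If $\Xi\delta=0$, then $\delta=\partial p\,\xi$ for a unique vector $\xi$ of rational functions, homogeneous of degree 1. By Cramer's rule, $\xi$ times any maximal minor is polynomial. So $\xi$ is polynomial by (L2), and hence linear. For a polynomial law, $0=\delta_0=kv_0^{k-1}\xi_0$ also gives $\xi_0=0$. Thus $\delta\in T$, and $\Xi$ is injective on $T^\perp$.

*Pointwise bound.* Fix $(u,\gamma)\in B\times V$ and put $e=\|c_i'(u)-c(\gamma)\|$. I claim that for large $i$,

$$\|\Xi\delta_i(\gamma)\|\le C(e+\|\delta_i\|^2). \tag{5}$$

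This is clear if $e\ge\|\delta_i\|$. Otherwise (2) shows that $v=\mu_i(u)$ is a finite point, which we scale to $v_0=1$, with $|v-\gamma|\le C\|\delta_i\|$. The vector $(p+\delta_i)(v)$ is within $Ce$ of a multiple of $p(\gamma)$. It also equals

$$p(\gamma)+\partial p(\gamma)(v-\gamma)+\delta_i(\gamma)+O(\|\delta_i\|^2).$$

By Euler's identity, $p(\gamma)$ lies in the column space of $\partial p(\gamma)$. Taking the wedge product with these columns gives (5).

The entries of $\Xi\delta_i$ have degree at most $k+(K+1)(k-1)\le k^{K+1}$. Square (5), integrate against $\pi_i$, and use the moment condition and the injectivity of $\Xi$. The result is $\|\delta_i\|\le C(\epsilon_i+\|\delta_i\|^2)$. Since $\delta_i\to0$, we get $\|\delta_i\|\le C\epsilon_i$. ∎

*Proof of Theorem 1.* Put $\bar G_j=\mathbb E\hat G_j$ and

$$e_j=\|\hat G_j-\bar G_j\|+\|\hat h_j-\mathbb E\hat h_j\|+\Delta_j,\qquad\zeta^2=\frac1J\sum_je_j^2 .$$

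Lemma 1 gives $\mathbb E\zeta^2\le C\rho^2$. Uniformly in $c'\in\mathcal C$ and $u\in B$, it also gives

$$\hat h_j-\hat G_jc'(u)=\bar G_j\big(\tilde c(\bar\gamma_j)-c'(u)\big)+O(e_j).$$

The choice $c'=\tilde c$, $u_j=\bar\gamma_j$ has $Q\le C\zeta^2$. The minimizer therefore satisfies

$$\frac1J\sum_j\big\|\bar G_j\big(\hat c(\hat u_j)-\tilde c(\bar\gamma_j)\big)\big\|^2\le C\zeta^2. \tag{6}$$

Let $\pi$ put mass $1/J$ on $(\hat u_j,\bar\gamma_j)$ for each $j\in\mathcal E$. These blocks are excited, so by (6) Lemma 3 applies to $\tilde c$ with $\epsilon\le C\zeta$. It supplies $\mu$ such that $\hat c(\hat u_j)$ is within $\Omega(C\zeta)$ of $\tilde c(\mu(\hat u_j))$ for *every* $j$.

Insert this in (6), use $\bar G_j(\tilde c(v)-\tilde c(\gamma))=N'G_j(c(v)-c(\gamma))$, and restrict to sensitive blocks. This yields

$$\mathrm{err}\le C\big(\zeta^2+\Omega(C\zeta)^2\big),$$

and both claims follow by taking expectations. For a polynomial law, (L1) implies $\|\tilde c(v)\|\to\infty$ as $|v|\to\infty$. The points $\mu(\hat u_j)$ are then uniformly bounded, so $\operatorname{dist}$ is comparable to the Euclidean distance. ∎

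## 3 Examples

Both systems are those of Wiskott (2003). I take $K=1$, $m=2$, $m'=1$, and let $L\to\infty$ with $L/n\to0$. The noise distribution is arbitrary within the assumptions of Section 2.1.

### 3.1 Tent Map

With $g=(\gamma+1)/2$, the map $T_g$ on $[0,1]$ has the branches $2w+g$, $2-2w-g$ and $2w+g-2$, which meet at $(1-g)/2$ and $1-g/2$. Its law is

$$P_g=(X_2-2X_1-g)(X_2+2X_1+g-2)(X_2-2X_1-g+2)=0,$$

with last monomial $X_2^3$, $M=9$ and $k=3$. The coefficients of $X_2^3,X_2^2,X_2,1$ have degrees $0,1,2,3$ in $g$. So $p$ is a twisted cubic, (L1) and (L2) hold, and all values are regular.

**Corollary.** *Let the force be any nonconstant continuous function of $t/n$, let $w_1$ be uniformly distributed, and take $d'=35$. Then, outside a fraction of the blocks that tends to 0 in probability, the mean squared error after affine alignment is $O_P(\rho^2)$. Over the whole series, the correlation $r$ between true and estimated force satisfies $|r|\to1$ in probability.*

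*Proof.* Almost every point has two preimages with slope $\pm2$, so each $T_g$ preserves Lebesgue measure and every $w_t$ is uniform.

Each $T_g$ is also ergodic. The ergodic components of a piecewise expanding map are finite unions of intervals (Li and Yorke, 1978). Suppose one has $\ell\ge1$ boundary points in $(0,1)$. Each has two preimages in $(0,1)$, except that $g$ has only $1-g$, and all these preimages are boundary points. So $\ell\ge2\ell-1$, which forces the single boundary point $g=1-g=1/2$. But $T_{1/2}$ exchanges the two halves of the interval, a contradiction.

Put $G(g)=\int_0^1\psi(w)\phi(T_gw,T_g^2w)^Tdw$. For each $g$, the ergodic theorem gives a length $S$ for which $S$-step averages approximate $G(g)$ in $L^1$ to any prescribed accuracy. By continuity, the same $S$ works for all parameter sequences near $g$, and finitely many such neighborhoods cover $[0,1]$. Splitting each block into pieces of length $S$ shows that $\mathbb E\|G_j-G(\bar g_j)\|\to0$ uniformly in $j$.

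The function $\theta^T\phi(T_gw,T_g^2w)$ is piecewise cubic in $w$ with at most nine pieces, so it changes sign at most 35 times. If it is orthogonal to all polynomials of degree at most 35, it vanishes. Thus $G(g)\theta=0$ only if $\theta^T\phi$ vanishes on the graph of $T_g$.

For $0<g<1$ this graph contains segments of three distinct lines. Then $\theta^T\phi$ is a multiple of $P_g$ without an $X_2^3$ term, hence zero. So $G(g)$ is injective, uniformly on compact subsets of $(0,1)$.

For sensitivity, parametrize $c$ by $g$. On the middle branch of $T_g$,

$$P_v=(v-g)(2-4X_1-g-v)(4-4X_1-g-v).$$

Hence $\theta(v,g)=(c(v)-c(g))/\big((v-g)(1+v^2)\big)$, extended continuously to $v=g$ and $v=\infty$, never lies in the kernel of $G(g)$. By compactness, $\theta(v,g)$ is bounded and $\|G(g)\theta(v,g)\|$ is bounded below for all $g\in[0,1]$.

All but a vanishing fraction of the blocks are therefore sensitive. The force takes a continuum of values in some compact subset of $(-1,1)$, so (E) holds with probability tending to 1. Theorem 1 now applies, and the error on the remaining blocks is bounded. ∎

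### 3.2 Logistic Map

For $w_{t+1}=(3.6+0.4\gamma_t)w_t(1-w_t)$ we have $\phi=(1,X_1,X_1^2)^T$, $\phi_4=X_2$ and $k=1$. Conditions (L1) and (L2) hold, and all values are regular. Take $d'=4$.

For a unit vector $\theta$, the quantity $\theta^T\phi(x_t)$ equals, up to $O(\omega_j)$, a quartic in $w_{t-1}$ with bounded coefficients. Using this quartic as the instrument gives

$$C\|G_j\theta\|\ge\langle(\theta^T\phi(x_t))^2\rangle_j-C\omega_j .$$

A block with small $\omega_j$ is thus excited if the orbit spends a fixed fraction of it in each of three separated sets.

If $\sup\gamma_t<1$ and $0<w_1<1$, the orbit stays away from 0 and 1. The constant instrument then gives

$$\|G_j(c(v)-c(\bar\gamma_j))\|\ge0.4\,|v-\bar\gamma_j|\,\langle w_t(1-w_t)\rangle_j ,$$

so *every* block is sensitive.

Consequently (4) holds for the entire series as soon as a positive fraction of the blocks is excited near each of two force levels. The rest of the series may cross bifurcations and periodic windows in any way. Some excitation is indispensable: an orbit that follows the moving fixed point is explained equally well by the law $w_{t+1}=u_t$, and this slow signal $u_t$ is not affine in $\gamma_t$.

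## 4 Technical Remarks

**Choice of Parameters.** Given $K$, the integers $M$ and $k$ can be selected from a fixed finite range. Take a threshold $\vartheta\to0$ with $\rho^2/\vartheta\to0$. Choose the smallest $M$, and then the smallest $k$, for which $\min Q\le\vartheta$. This finds the true pair with probability tending to 1:

- The true pair passes by Markov's inequality.
- For smaller $M$, the residual is $\hat G_j\theta$ for a bounded vector $\theta$ with an entry 1. By excitation, $Q$ stays away from zero.
- For the true $M$ and smaller $k$, passing would give $\epsilon\to0$ in Lemma 3. The limit $q=\lambda p\circ\mu$ would then be divisible by $v_0$, contradicting (L1).

Problem (3) is not convex, but the $u_j$ decouple once $c'$ is fixed. A grid of mesh $1/n$ is accurate enough for the proof. Its cost is polynomial in $n$, though exponential in the number of coefficients.

**Smoother Driving Forces.** Suppose that all blocks are excited, (L2) holds, and the force has Hölder smoothness $\beta>1$. Take $L\asymp\sqrt n$. Let $\check c_j$ be the least squares solution of $\hat G_j\theta=\hat h_j$, projected onto a ball that contains $\tilde c(B)$ in its interior.

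This is a bounded function of $(\hat G_j,\hat h_j)$ and is smooth in a fixed neighborhood of their mean. A second-order expansion therefore gives bias $O(\Delta_j+1/L)=O(n^{-1/2})$ and variance $O(1/L)$. Different blocks are independent. Local polynomial regression with bandwidth $n^{-1/(2\beta+1)}$ (Tsybakov, 2009, Section 1.6) then yields $c_j^*$ with

$$\mathbb E\|c_j^*-\tilde c(\bar\gamma_j)\|^2\le Cn^{-2\beta/(2\beta+1)} .$$

Now solve (3) with $\hat G_j=I$ and $\hat h_j=c_j^*$. The proof of Theorem 1 applies with $\bar G_j=I$ and $e_j=\|c_j^*-\tilde c(\bar\gamma_j)\|$, and gives (4).

**Rarely Varying Driving Forces.** For a step function with a bounded number of jumps, $L\asymp\sqrt n$ gives $\rho^2=O(n^{-1/2})$. For a polynomial law, Theorem 1 recovers the levels up to an affine map, and hence their order up to reversal. SFA can permute them (Wiskott, 2003).

**Accuracy of the Estimated Driving Force.** Not knowing the law costs nothing in the rate.

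**Theorem 2.** *Consider the logistic map with Gaussian noise, and let $\beta>0$. There is a family of forces in a Hölder ball of smoothness $\beta$, satisfying (E) uniformly with all blocks excited and sensitive, such that every estimator satisfies*

$$\sup_\gamma\ \mathbb E\inf_{A_1,A_0}\frac1n\sum_t(A_1\hat u_t+A_0-\gamma_t)^2\ge C^{-1}n^{-2\beta/(2\beta+1)} .$$

*This holds even if the law and the noise distribution are known.*

*Proof.* The map $3.5w(1-w)$ has an attracting cycle of period 4. All quadratic maps with coefficient vector $\theta$ near $(0,3.5,-3.5)$ send suitable disjoint intervals around its points cyclically into each other, and the product of the four maximal slopes is below 1. Start at a point of the cycle. By Section 3.2 all blocks are excited and sensitive.

For two coefficient sequences, contraction gives $|w_t-w_t'|\le C\sum_{i\ge1}\lambda^i\|\theta_{t-i}-\theta_{t-i}'\|$ with $\lambda<1$. The Kullback–Leibler divergence between the observations is therefore at most

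$$C\sum_t\|\theta_t-\theta_t'\|^2. \tag{7}$$

Take a nonconstant linear force with values near $-1/4$. In the second half of the series, add any subset of a row of smooth bumps of width $\tau\asymp n^{-1/(2\beta+1)}$ and height a small multiple of $\tau^\beta$. The first half ensures (E). By (7), the Varshamov–Gilbert bound and Fano's inequality (Tsybakov, 2009, Section 2.6.1), there is a subfamily with pairwise root mean square distances at least $\tau^\beta/C$ on which every test has error probability bounded away from zero.

It remains to see that alignment does not help. Suppose two affine images of $\hat u$ are within $\epsilon$ of $\gamma$ and $\gamma'$, respectively. After exchanging the forces if necessary, $\|\gamma'-A_1\gamma-A_0\|\le2\epsilon$ for some $|A_1|\le1$. On the first half both forces equal the same nonconstant function, so $|1-A_1|+|A_0|\le C\epsilon$. Hence $\|\gamma-\gamma'\|\le C\epsilon$. An aligned error below a small multiple of $\tau^\beta$ would thus identify the member of the subfamily. ∎

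Cusps are a real obstacle. Perturb the first two coefficients of $3.5w(1-w)$ by a small fixed multiple of $(\gamma^2,\gamma^3)$, with $\gamma$ moving linearly through $[1/2,3/4]$. Compare this with the force $u=\gamma+\epsilon/\gamma$ and the perturbation

$$(u^2-2\epsilon,\ u^3-3\epsilon u)=(\gamma^2+\epsilon^2/\gamma^2,\ \gamma^3+\epsilon^3/\gamma^3).$$

For $\epsilon=n^{-1/4}$, the divergence (7) stays bounded, while the forces differ by order $\epsilon$ after any affine alignment. So no estimator has mean squared error $o(n^{-1/2})$ uniformly near this cusp, however smooth the force.

**Noise Sensitivity.** The original SFA is inconsistent under Gaussian noise of any fixed positive variance, for any fixed $m$ and degree. To see this, normalize the nonconstant coefficients of its output polynomial to unit length and drop the constant. The output is then a deterministic term bounded by some $C_0$, plus a centered term whose variance is at least some $\sigma_0^2>0$, by compactness.

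The centered term has finite range of dependence. Its empirical covariances with the deterministic term and with the standardized force therefore tend to zero, uniformly in the coefficients. Hence

$$r^2\le\frac{C_0^2}{C_0^2+\sigma_0^2}+o_P(1),$$

in contrast to the Corollary.

Dynamical noise can be included as well. If (1) holds up to bounded martingale differences, these are uncorrelated with the earlier instruments, and $\mathbb E\Delta_j^2\le C(\omega_j^2+1/L)$. The rate is unchanged on the event that (E) holds.

**Hidden States.** Let $z_{t+1}=F(z_t,\gamma_t)$ and $w_t=H(z_t)$, with a bounded state $z_t\in\mathbb R^D$ and unknown polynomials $F,H$. Assume that $\det\partial_zF$ is not identically zero. As in the theory of input-output equations (Sontag, 1979), the state can be eliminated.

Over the field $\mathbb R(\gamma)$, any $D+1$ of the polynomials $H_i=H\circ F^i$ are algebraically dependent. For $m>D$ and sufficient degree, some first monomial is thus a linear combination of its predecessors. This is a rational law (1), provided its denominator has no zero on $B$.

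The past also supplies enough instruments. The field generated by all $H_i$ is a subfield of $\mathbb R(\gamma)(z)$, so it is generated by $H_0,\dots,H_{m'-1}$ for some $m'$. There is then a polynomial $A$ in $x^-$, nonzero as a function of the state, such that each $A\phi_i(x)$ is a polynomial in $x^-$. Clear denominators in $\gamma$ and take $d'$ large. For unit $\theta$, the instrument $A^2\theta^T\phi$ gives

$$C\|G_j\theta\|\ge\langle(A\,\theta^T\phi)^2\rangle_j-C\omega_j .$$

The functions $A\phi_i$ are linearly independent polynomials in $z_{t-m'}$, because composition with $F$ preserves independence. They remain so when $\gamma$ is specialized outside a proper algebraic subset.

A block with small $\omega_j$ and force in a compact set avoiding that subset is therefore excited whenever its states do not concentrate near an algebraic hypersurface. Precisely, it suffices that $\langle P(z_{t-m'})^2\rangle_j\ge\kappa_0\|P\|^2$ for all $P$ up to a fixed degree. Under (L1) and (E), Theorem 1 then recovers a single force up to a Möbius transformation, which leaves three constants undetermined instead of an arbitrary function.

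**Multiple Driving Forces.** For a polynomial law, Theorem 1 recovers $K$ forces up to linear mixing and offsets, at a rate independent of $K$. The forces need not be independent, have distinct time scales, or fill a region. A path such as $(\cos s,\cos\sqrt2 s)$ satisfies no polynomial equation, and so meets (E) if the blocks along it are excited.

For $K\ge2$ the first part of (L1) cannot be dropped. The injective quadratic maps $(\gamma_1,\gamma_2,\gamma_1^2)$ and $(u_1,u_2-u_1^2,u_1^2)$ give identical coefficients under the nonaffine substitution $u=(\gamma_1,\gamma_2+\gamma_1^2)$.

## 5 Conclusion

Recovery of a driving force up to an offset and a factor follows from the rigidity of polynomial laws of lowest degree. Measurement noise only transforms the coefficients affinely, so it does not disturb this rigidity. Implicit SFA uses both facts to reach the minimax rate without knowing the law or the noise distribution, in a setting where the original algorithm is inconsistent.

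The guarantee is restricted to algebraic laws, which in general excludes sampled flows. Excitation has been proved here for the tent map and near the logistic 4-cycle; for other logistic orbits and for hidden states it has been reduced to an explicit condition on the orbit. No simulations were done. Fast algorithms for (3) and tests on measured data remain open.

## References

- Ahuja, K., Mahajan, D., Wang, Y., Bengio, Y. (2023). Interventional causal representation learning. *ICML*; arXiv:2209.11924.
- Blanke, M., Lelarge, M. (2024). Interpretable meta-learning of physical systems. *ICLR*; arXiv:2312.00477.
- Güttler, S., Kantz, H., Olbrich, E. (2001). Reconstruction of the parameter spaces of dynamical systems. *Phys. Rev. E* 63, 056215.
- Hausman, J., Newey, W., Ichimura, H., Powell, J. (1991). Identification and estimation of polynomial errors-in-variables models. *J. Econometrics* 50, 273–295.
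- Heintz, J. (1983). Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.* 24, 239–277.
- Klindt, D., LeCun, Y., Balestriero, R. (2026). When does LeJEPA learn a world model? arXiv:2605.26379.
- Kuang, S., Lin, X. (2025). Instrumental variables system identification with $L^p$ consistency. arXiv:2511.09024.
- Li, T.-Y., Yorke, J. A. (1978). Ergodic transformations from an interval into itself. *Trans. Amer. Math. Soc.* 235, 183–192.
- Owens, K. S., Fulcher, B. D. (2024). Parameter inference from a non-stationary unknown process. arXiv:2407.08987.
- Owens, K. S., Tamaki, M., Fulcher, B. D. (2026). Parameter inference from a non-stationary unknown process using statistical feature-based slow feature analysis. arXiv:2609.01651.
- Sendra, J. R., Winkler, F., Pérez-Díaz, S. (2008). *Rational Algebraic Curves*. Springer.
- Söderström, T., Stoica, P. (1983). *Instrumental Variable Methods for System Identification*. Springer.
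- Sontag, E. D. (1979). *Polynomial Response Maps*. Springer.
- Sprekeler, H., Zito, T., Wiskott, L. (2014). An extension of slow feature analysis for nonlinear blind source separation. *J. Mach. Learn. Res.* 15, 921–947.
- Tokunaga, R., Kajiwara, S., Matsumoto, T. (1994). Reconstructing bifurcation diagrams only from time-waveforms. *Physica D* 79, 348–360.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
- Wieck-Sosa, M., Shalizi, C. R. (2026). Dynamic models with $p$ parameters are identified by $2p+1$ random features. arXiv:2607.16035.
- Wiskott, L. (2003). Estimating driving forces of nonstationary time series with slow feature analysis. arXiv:cond-mat/0312317.
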